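\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\rmd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\Prob}{\mathop{\rm Prob}\nolimits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Field theories and the exact range of validity of imaginary-noise
equations for reacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the Doi-Peliti action of hopping, branching and
annihilating particles can be read as a complex Langevin equation. On any
finite lattice this reading is exact up to the blow-up time $T_*$ of an
explicit deterministic reaction-diffusion equation. Beyond $T_*$ the
representation of the probabilities diverges for every spatially uncorrelated
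noise compatible with the action, so no local diffusion gauge repairs it. The
standard equation never explodes, but after $T_*$ it acquires a spurious source
of particles. For fast reactions on a large lattice it predicts a density that
does not decay. All results are non-perturbative and are proved.
\end{abstract}

\maketitle

Systems of particles that diffuse and react are a basic testing ground for
non-equilibrium statistical physics, because fluctuations can invalidate their
rate equations. They are usually studied with the Doi-Peliti ({\sc dp}) field
theory \cite{DP,reviews}. Its action has the form of a Langevin equation for a
field $\phi$, which also follows from the Poisson representation of the Master
equation \cite{GC}, but the noise is in general complex. Andreanov, Biroli,
Bouchaud and Lef\`evre \cite{ABBL} showed that the {\sc dp} action is the
Cole-Hopf image of an action for the physical density, which obeys an exact
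equation with Poisson jumps. This explains why $\phi$ need not be real. It leaves
open whether the complex equation for $\phi$ is exact as well.

That equation is known to be fragile. Simulations of small systems show
systematic errors, attributed to trajectories that pass close to infinity and
produce boundary terms \cite{GGD,Drummond}. Wiese \cite{Wiese} observed that the
representation of the probabilities stops converging at finite times. For pure
annihilation on one site the equation is linear in $1/\phi$ and has been analysed
in detail \cite{single,GDL}. The known remedies attach weights to the trajectories
\cite{Drummond,DD}, pass to a dual variable \cite{Benitez}, or coarse-grain
\cite{Wiese}. To our knowledge, the range of validity has not been determined on a
lattice. Nor is it known whether the freedom in the choice of the noise, called a
diffusion gauge \cite{Plimak,DD}, can extend that range.

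In this Letter we answer both questions for the lattice model of \cite{ABBL}, with
coagulation added, and for noise that is uncorrelated between sites. We find a
sharp time $T_*$. Before it the standard complex equation is exact. After it no
choice of the noise gives a convergent representation. We then show how the
failure reaches the lowest moments and the density itself.

The mechanism is easiest to see on one site, where pairs annihilate at rate
$\lambda n(n-1)$ and $n$ is initially Poisson with mean $\rho$. The It\^o equation is
$\rmd\phi=-2\lambda\phi^2\rmd t+\ri\sqrt{2\lambda}\,\phi\,\rmd B$, with $\phi(0)=\rho$.
The noise only rotates $\phi$, and
$\rmd|\phi|/\rmd t=\lambda|\phi|(1-2\re\phi)$. The modulus grows fastest on the
negative half-axis, where it would diverge at
\be
T_*=\frac1\lambda\ln\Big(1+\frac1{2\rho}\Big). \label{one}
\ee
This time can also be read off the explicit solution in \cite{GDL}. Before $T_*$
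the field is bounded and no boundary term can arise. The work lies in extending
this to coupled sites with branching, and above all in the converse.

Consider then $N$ sites with irreducible hopping rates $W_{ij}$. On site $i$ the
reactions $A\to0$, $A\to2A$, $2A\to0$ and $2A\to A$ occur at rates $\mu n_i$,
$\nu n_i$, $\lambda n_i(n_i-1)$ and $\kappa n_i(n_i-1)$. The $n_i(0)$ are independent
Poisson variables with means $\rho_i$. We put
\begin{gather*}
g=\lambda+\kappa>0,\qquad \beta=2\lambda+\kappa,\qquad K=\nu/g,\\
m_i=\mu+\lambda K+\textstyle\sum_j(W_{ij}-W_{ji}).
\end{gather*}
If $\nu>0$ we assume that all $m_i\ge0$, which is automatic for symmetric or
translation invariant hopping. If $\nu=0$ there is no restriction. With
$\hat\phi=1+\tilde\phi$, the {\sc dp} action is
$\int\rmd t\sum_i[\tilde\phi_i(b_i-\partial_t\phi_i)+\frac12\sigma^2(\phi_i)\tilde\phi_i^2]$,
where
\be
\begin{split}
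b_i&=\sum_jW_{ji}(\phi_j-\phi_i)+\beta\phi_i(K-\phi_i)-m_i\phi_i,\\
\sigma^2(\phi)&=2g\,\phi(K-\phi).
\end{split}\label{coef}
\ee

We call {\it Langevin process} any continuous adapted process in ${\mathbb C}^N$
with $\phi(0)=\rho$ and $\rmd\phi_i=b_i\rmd t+\rmd M_i$, where the $M_i$ are local
martingales with covariations
\be
\begin{split}
\rmd[M_i,M_j]&=\delta_{ij}\,\sigma^2(\phi_i)\,\rmd t,\\
[M_i,\bar M_j]&=0\quad(i\ne j).
\end{split}\label{noise}
\ee
The first line is dictated by the action and the second expresses locality. The
strength $[M_i,\bar M_i]$ is the gauge. It is left free and may depend on the
whole history. The noise is {\it centred} if the $M_i$ are true martingales.

The {\it standard equation} is the choice $\rmd M_i=\sigma(\phi_i)\rmd B_i$, with
independent real Brownian motions and any measurable square root. We denote its
generator by $\cL$. The coefficients of $\cL$ are continuous, so weak solutions
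exist up to explosion \cite{SV}, and our statements apply to each of them. The
identity at stake is
\be
P_t(n)=\langle\pi_n(\phi(t))\rangle,\qquad
\pi_n(\phi)=\prod_i\frac{e^{-\phi_i}\phi_i^{n_i}}{n_i!}, \label{rep}
\ee
where $P_t$ is the law of the particle system.

If all $\rho_i\le K$, the standard equation has a real solution in $[0,K]^N$,
since on each face $\sigma$ vanishes and the drift does not point outwards. This
is the well understood case \cite{real}, in which (\ref{rep}) holds for all times.
{\it From now on $\max_i\rho_i>K$}, so that the noise is complex. Let
$T_*\in(0,\infty]$ be the blow-up time of
\be
\begin{split}
\dot R_i=f_i(R)\equiv{}&\sum_jW_{ji}(R_j-R_i)+\beta R_i(R_i+K)\\
&+(g-m_i)R_i+\nu/2,
\end{split}\label{R}
\ee
with $R_i(0)=\max(\rho_i-K,0)$. We write $\|\phi\|=\sum_i|\phi_i|$. The main result
consists of two statements.

{\bf (A)} {\it For $t<T_*$ the standard solution obeys $|\phi_i(t)|\le K+R_i(t)$
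almost surely. Equation (\ref{rep}) holds, and the moments of $\phi$ are the
factorial moments of $n$.}

{\bf (B)} {\it Let $T>T_*$ and $V=\sum_i(|\phi_i|-\re\phi_i)$. Every Langevin process
on $[0,T]$ with centred noise satisfies}
\be
\int_0^T\langle e^{\epsilon V}\rangle\,\rmd t=\infty\qquad\text{\it for all }\epsilon>0.
\label{div}
\ee

Since $\sum_n|\pi_n|=e^V$, there is a Langevin process with centred noise for which
(\ref{rep}) holds and $\int_0^T\sum_n\langle|\pi_n|\rangle\rmd t<\infty$ when $T<T_*$,
and there is none when $T>T_*$.

One might still hope that low moments survive, perhaps as principal values. Fix
a smooth non-increasing $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Set $\chi_i=\chi(|\phi_i|/\Lambda)$ and
\be
\begin{split}
D_\Lambda=\re\sum_i\Big\{&\langle\phi_i\chi_i\rangle(T)-\rho_i\\
&-\int_0^T\!\big\langle[(\nu-\mu)\phi_i-\beta\phi_i^2]\chi_i\big\rangle\rmd t\Big\}.
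\end{split}
\ee
If each term tended to its particle value as $\Lambda\to\infty$, the balance
equation for the mean number of particles would give $D_\Lambda\to0$.

{\bf (C)} {\it The standard solution never explodes, and
$\int_0^T\langle\|\phi\|\rangle\rmd t<\infty$ for all $T$. If $T>T_*$, then
$\int_0^T\langle\|\phi\|^2\rangle\rmd t=\infty$ and
$\limsup_{\Lambda\to\infty}D_\Lambda>0$.}

{\bf (D)} {\it Let $\nu=0$, all $\rho_i>0$, and $\bar W=N^{-1}\sum_{ij}W_{ij}$. The
standard solution satisfies}
\be
\liminf_{T\to\infty}\frac1{NT}\int_0^T\sum_i\re\langle\phi_i\rangle\,\rmd t
\ge\frac{g-\mu-\bar W}{2\beta}. \label{dens}
\ee

For $\nu=0$ at most one particle survives, so the true limiting density is at most
$1/N$. For pure annihilation with $\lambda>\bar W$, the Langevin density instead
stays on average above $(1-\bar W/\lambda)/4$, however large the lattice.

For uniform data and symmetric hopping, $T_*$ does not depend on the size, the
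dimension or the hopping rates:
\be
T_*=\int_{\rho-K}^\infty\frac{\rmd R}{\beta R^2+(\nu+g-\mu)R+\nu/2}, \label{unif}
\ee
unless the denominator vanishes on $[\rho-K,\infty)$, in which case $T_*=\infty$.
Besides the real regime there are thus two complex ones. The equation is exact
forever if $\mu\ge\nu+g+\sqrt{2\beta\nu}$ and $\rho-K$ does not exceed the larger
root of the denominator. Otherwise it fails in finite time. For pure annihilation
(\ref{unif}) reduces to (\ref{one}), which is shorter than the mean-field half-life
$1/(2\lambda\rho)$. In the usual continuum scaling, $\rho\propto a^d$ and
$\lambda\propto a^{-d}$, it tends to zero with the lattice spacing $a$.

Let us prove (A). Here and below $c$ and $C$ are positive constants that may
change from line to line. The circles of the one-site problem are replaced by the
ellipses with foci $0$ and $K$, the level sets of the convex function
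\[
r(\phi)=\tfrac12(|\phi|+|\phi-K|-K).
\]
It vanishes exactly on $I=[0,K]$. Moreover $|\phi|\le K+r$, $r(\rho_i)=R_i(0)$, and
$r(-x)=x$ for $x\ge0$. Write $\phi=p_0e_0$ and $\phi-K=p_1e_1$, with $p_k>0$ and
$|e_k|=1$. Then $\nabla r=(e_0+e_1)/2$ and $\sigma^2=-2gp_0p_1e_0e_1$. Hence $\sigma$
is orthogonal to $\nabla r$, and $r_i=r(\phi_i)$ has no martingale part. Its It\^o
term is at most
\[
\tfrac14|\sigma|^2(p_0^{-1}+p_1^{-1})=gr+\nu/2.
\]
Since $\im e_0\im e_1\ge0$ and $(1+\re e_0)(1+\re e_1)\ge0$,
\[
\begin{split}
\nabla r\cdot\phi(K-\phi)&=-\tfrac12p_0p_1\re(e_0+e_1)\\
&\le\tfrac12p_0p_1(1+\re e_0\bar e_1)=r(r+K).
\end{split}
\]
Convexity gives $\nabla r(\phi_i)\cdot(\phi_j-\phi_i)\le r_j-r_i$ and
$-\nabla r\cdot\phi\le-r$, the latter with equality if $K=0$.

To include the foci, replace $|\cdot|$ by $(|\cdot|^2+\epsilon^2)^{1/2}$ in It\^o's
formula and let $\epsilon\to0$. The bound on the It\^o term is uniform in $\epsilon$.
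The gradients converge boundedly to a subgradient of $r$, and $\sigma$ and
$\phi(K-\phi)$ vanish at the foci. We obtain, pathwise,
\be
\rmd r_i\le f_i(r)\,\rmd t. \label{comp}
\ee
As $f_i$ is non-decreasing in $r_j$ for $j\neq i$, the comparison principle for
cooperative systems gives $r_i\le R_i$. For later use, all the above inequalities
are equalities when every $\phi_j$ is negative. There $\cL r_i=f_i(r)$.

Before $T_*$ the field is thus bounded, and we may average It\^o's formula. By
(\ref{coef}), ${\mathcal G}=\langle\exp\sum_i\phi_i(z_i-1)\rangle$ obeys
\[
\begin{split}
\partial_t{\mathcal G}={}&\sum_{ij}W_{ij}(z_j-z_i)\partial_i{\mathcal G}
+\sum_i(1-z_i)(\mu-\nu z_i)\partial_i{\mathcal G}\\
&+\sum_i(1-z_i)(\lambda+gz_i)\partial_i^2{\mathcal G}.
\end{split}
\]
So its Taylor coefficients $p_t(n)=\langle\pi_n\rangle$ solve the Master equation, and
they decay factorially in $n$. Let $u_t(n)$ be the probability of going from $n$ to
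a fixed $n'$ in time $t$. It is bounded and solves the backward equation. The rates
are polynomial, so $\sum_np_{t'}(n)u_{t-t'}(n)$ can be differentiated in $t'$ term by
term, and it is constant. This is (\ref{rep}). Differentiating ${\mathcal G}$ at $z=1$
gives the moments, which completes (A).

We now turn to (B), where the gauge is unknown. Positivity of the covariance gives
$\rmd[M_i,\bar M_i]=|\sigma|^2\rmd t+\rmd\Gamma_i$ with $\Gamma_i$ non-decreasing. By
(\ref{noise}), up to a local martingale,
\be
\rmd F=(\partial_t+\cL)F\,\rmd t+\tfrac14\sum_i\Delta_iF\,\rmd\Gamma_i, \label{gauge}
\ee
where $\Delta_i$ is the Laplacian in the plane of $\phi_i$. {\it If $F$ is subharmonic
in each variable, no gauge can lower its drift.} We use such functions to follow
the process along the negative half-axis, in four steps.

Outside $I$ we use coordinates $(s,\theta)$, with $0<s<4/K$, defined by
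\be
\phi=K/2-e^{\ri\theta}/s-K^2s\,e^{-\ri\theta}/16. \label{coord}
\ee
Then $r=1/s+K^2s/16-K/2$, and $\theta=0$ is the negative half-axis. Because
$\sigma^2=2g(\partial_\theta\phi)^2$, the standard noise is additive and acts on
$\theta$ alone:
\be
\cL=\sum_i\big\{[b_i+g(\phi_i-K/2)]\cdot\nabla_i+g\,\partial_{\theta_i}^2\big\}.
\label{gen}
\ee

The first step is to leave $I$. Suppose that $\phi_i\in I$ throughout a time
interval. There both the martingale part and the drift of $\im\phi_i$ vanish, so
$\sum_jW_{ji}\im\phi_j=0$. Take the quadratic variation and use locality. Each $j$
with $W_{ji}>0$ has $\rmd[\im M_j]=0$, hence
$\sigma^2(\phi_j)\rmd t=\rmd[\re M_j]\ge0$. Thus $\phi_j$ lies in $I$ or on the line
$\re\phi=K/2$. It cannot be on that line outside $I$, for then $\re\phi_j$ would be
locally constant while $\sigma^2>0$. By irreducibility all sites are in $I$ during
the interval. This holds almost surely for all intervals with rational ends.

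One site starts outside $I$ and stays outside for a while. During that time each
closed set $\{t:\phi_i(t)\in I\}$ has empty interior, and so has their union. For
every $\delta>0$ there are therefore a time $t_0<\delta$ and a point $\phi^0$ in the
support of the law of $\phi(t_0)$ with $\|\phi^0-\rho\|<\delta$ and all
$r_i^0=r(\phi^0_i)>0$.

The second step is to reach any prescribed level $H>H_0\equiv1+\max_iR_i(0)$. We
build a barrier $\ell_i(t)$. On an interval $[t_0,t_1]$ shorter than $\delta$ it
falls linearly from $(1-\delta)r_i^0$ to $(1-2\delta)r_i^0$. It does so fast enough
that $\dot\ell_i<\cL r_i$ on the compact set where
$(1-2\delta)r_j^0\le r_j\le H$ for all $j$. It then follows
$\dot\ell=f(\ell)-\delta\ell$, staying positive, until the time $t_2$ when
$\max_i\ell_i=H$. By continuous dependence, $t_2<T_*$ for small $\delta$.

Choose smooth angles $\vartheta_i(t,r)$ with $\vartheta_i(t_0,r_i^0)=\theta(\phi_i^0)$,
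which vanish if $t\ge t_1$ or $r\ge H_0$. Put $x_i=r_i-\ell_i$ and
$y_i=\theta_i-\vartheta_i(t,r_i)$. In the tube $x_i>0$, $|y_i|<\alpha$, $r_i<H$,
consider
\[
F=\prod_i[x_i(\alpha^2-y_i^2)]^p .
\]
For $t\ge t_1$, at points of the closed tube with $x_i=0$ and all $\theta_j=0$, we have
$\cL r_i=f_i(r)\ge f_i(\ell)>\dot\ell_i$. By compactness we can take $\alpha$ so small
that $\cL r_i>\dot\ell_i$ on the whole face $x_i=0$. Then
$(\cL r_i-\dot\ell_i)/x_i$ is bounded below in the tube for $t_0\le t\le t_2$. We also
require $|\phi+r(\phi)|\le1$ whenever $|\theta|\le\alpha$ and $r\le H$.

Each factor of $F$ is $e^{pU}$ with $U=\ln x+\ln(\alpha^2-y^2)$. Let
$w=x^{-2}+(\alpha^2-y^2)^{-2}$. The variables $(x,y)$ are smooth coordinates on a
compact set, so $|\nabla U|^2\ge cw$ and $|\Delta U|\le Cw$. The factor is therefore
subharmonic for large $p$, and we fix such a $p\ge2$.

The drift $d_i$ of $y_i$ under $\partial_t+\cL$ is bounded. The function
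$h=(\alpha^2-y^2)^p$ then obeys $gh''+d_ih'\ge-Ch$, because the positive term of order
$(\alpha^2-y^2)^{p-2}$ dominates near $|y|=\alpha$. Altogether
$(\partial_t+\cL)F\ge-CF$.

By (\ref{gauge}), $e^{Ct}F$ is a bounded submartingale up to the exit time
$\tau\le t_2$ from the tube. The process is in the tube at $t_0$ with positive
probability. Hence $F(\tau)>0$ on an event $E$ of positive probability, and on $E$
the exit is through $\max_ir_i=H$. At that time each site has $r_i<H_0$ or
$|\theta_i|\le\alpha$. With $X=-\sum_i\re\phi_i$, we have on $E$
\be
|\im\phi_i(\tau)|\le H_0+K,\quad X(\tau)\ge H-N(H_0+K). \label{state}
\ee
Note that $H_0$ does not depend on $H$.

The third step carries the process from level $H$ to any level $L$ at a small
exponential cost. Write now $\psi_i=K/2-\phi_i=x_i+\ri y_i$. Let
$k=k_0e^{-\omega t}$, with $\omega=\max_i|m_i|$, $0<k_0\le1/2$ and
$k_0(H_0+K)\le\pi/4$. In the strips $|ky_i|<\pi/2$ take
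\[
F=\prod_ih_i^2,\qquad h_i=\re e^{k\psi_i}=e^{kx_i}\cos ky_i .
\]
Each factor is the square of a harmonic function, so it is subharmonic. Put
$\sigma(\phi_i)=\sigma'+\ri\sigma''$, $Z=\sigma'-\sigma''\tan ky_i$ and
$\gamma=\beta/g-k\in[\frac12,2]$. Using $\beta\phi(K-\phi)=\beta\sigma^2/2g$, we find
\[
\begin{split}
\frac{(\partial_t+\cL)h_i^2}{h_i^2}={}&k\gamma|\sigma|^2-2k\gamma\sigma'Z+k^2Z^2\\
&+2k(\re l_i-\tan ky_i\,\im l_i),
\end{split}
\]
where $l_i=\sum_jW_{ji}(\psi_j-\psi_i)-(m_i+\omega)\psi_i+m_iK/2$.

The first line is at least $k\gamma|\sigma|^2-\gamma^2\sigma'^2$. From
$\sigma^2=2g(K^2/4-\psi_i^2)$ we get $|\sigma|^2\ge2g(x_i^2-K^2/4)$ and
$\sigma'^2\le2g(y_i^2+K^2/4)\le C$. In the second line $|\re l_i|\le C(1+\|x\|)$,
$y_i\tan ky_i\ge0$ and $(y_i-y_j)\tan ky_i\ge-1/k$. The last bound follows from
$(\pi/2-u)\tan u\le1$ on $[0,\pi/2)$. Summing over $i$, and using
$\ln F\le2k\|x\|$, we obtain for $t\le T$ and $F\ge1$
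\be
(\partial_t+\cL)F\ge(c_1\ln^2F-C_1)F, \label{kaplan}
\ee
with $c_1$ and $C_1$ independent of $H$.

Let $T'=(T+T_*)/2$ and $\Phi(t)=\exp\{2/[c_1(\tau+\delta_1-t)]\}$. Choose
$\delta_1<T'-T_*$ so small that $c_1\ln^2\Phi(\tau)\ge2C_1$. Then
$\dot\Phi\le(c_1\ln^2\Phi-C_1)\Phi$. By (\ref{state}) we can now fix $H$ so large that
$F(\tau)>\Phi(\tau)$ on $E$.

Starting from $\tau$ on $E$, stop when $F=\Phi$ or $X=L$, where $L$ is large. Until
then the process remains in the strips and $F\le Ce^{2k_0L}$. Since $\Phi$ diverges,
we stop before $\tau+\delta_1$. By (\ref{gauge}) and (\ref{kaplan}), $F-\Phi$ is a
bounded submartingale. It starts positive and ends at zero unless $X=L$. The
hitting time $\tau_L$ of $X=L$ therefore obeys
\be
\Prob(\tau_L\le T')\ge c\,e^{-2k_0L}. \label{tail}
\ee
Here $k_0$ is as small as we like and $c$ is independent of $L$.

The fourth step shows that these excursions cannot be made arbitrarily brief.
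For $\phi=-x-\ri y$ and $v=|\phi|+x$ we have $y^2=v(v-2x)\le3v^2+x^2/2$. The drift
of $X$, namely $(\nu-\mu)X+\beta\sum_i\re\phi_i^2$, is thus at least $-C-3\beta V^2$.
Condition on the past up to $\tau_L\le T'$. Let $\bar V^2$ be the mean of $V^2$ over
the noise and over $t\in[\tau_L,\tau_L+L^{-2}]$. Since $V\ge X$ and the noise is
centred,
\[
\bar V\ge L-(C+3\beta\bar V^2)L^{-2}.
\]
This forces $\bar V\ge L/2$ for large $L$. Jensen's inequality for the convex
function $u\mapsto\cosh(\epsilon\sqrt u)$ gives
\[
\int_0^T\langle e^{\epsilon V}\rangle\rmd t\ge
L^{-2}\cosh(\epsilon L/2)\Prob(\tau_L\le T').
\]
Take $k_0<\epsilon/4$ in (\ref{tail}) and let $L\to\infty$. This proves (B).

Let us now return to the standard equation and prove (C), beginning with the upper
bounds. Let $\cL_0$ be the part of (\ref{gen}) acting on one site, without the
incoming term $\sum_jW_{ji}\phi_j$. As $s\to0$,
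\be
\begin{split}
\cL_0={}&-[\beta\cos\theta+O(s)]\partial_s\\
&+[\beta s^{-1}\sin\theta+O(1)]\partial_\theta+g\partial_\theta^2 .
\end{split}\label{asym}
\ee
Set $Q=1-\cos\theta+gs/3\beta$, $q=gs/(3\beta Q)\in(0,1]$ and
$U=-\frac14\ln s-\ln Q$. We have $|\sin\theta|/Q=O(s^{-1/2})$,
$\sin^2\theta/Q=(1-q)(1+\cos\theta)$ and $q(1-\cos\theta)=O(s)$. Up to $O(\sqrt s)$,
\[
\begin{split}
\frac s\beta\cL_0U&=\tfrac14\cos\theta-(1-3q)\frac{\sin^2\theta}Q-2q\cos\theta\\
&=-1-\tfrac34\cos\theta+6q(1-q).
\end{split}
\]
Either $q\le\sqrt s$, or $\cos\theta=1-O(\sqrt s)$. In both cases the right-hand side
is at most $-\frac14+O(\sqrt s)$. So $\cL_0U\le-\beta|\phi|/5$ for large $|\phi|$.
There $U$ is comparable to $\ln|\phi|$, and $|\nabla U|=O(|\phi|^{-1/2})$.

Take a smooth convex $\Theta$ that vanishes on $(-\infty,0]$ and has slope one on
$[1,\infty)$. Put $\Psi=\sum_i\Theta(U(\phi_i)-U_0)$, each term being extended by zero
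near $I$. For large $U_0$ the gradient of $\Psi$ is uniformly small, so the incoming
terms can be absorbed, and $\cL\Psi\le C-c\|\phi\|$. This excludes explosion. Since
$\Psi\le C(1+\|\phi\|)$, it also gives
\be
\int_0^T\!\langle\|\phi\|\rangle\rmd t\le C(1+T),\quad
\sup_t\langle\ln(1+\|\phi\|)\rangle<\infty. \label{lyap}
\ee

For the lower bounds we need a sharp form of (\ref{tail}), and we first isolate one
site. Start on $E$ at time $\tau$, with $H$ large. On a sub-event of positive
probability a given site, say $1$, has $r_1=H$. In the coordinates (\ref{coord}) the
noise is additive, so the solution depends continuously on the Brownian path.
With positive probability the angles thus follow any prescribed continuous path
as closely as we wish, as long as the resulting $\phi$ stays finite and outside $I$.

Turn the angles rapidly to $\theta_1=0$ and $\theta_j=\pi/2$ for $j\ne1$, and hold
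them there. Then $\phi_j=K/2-\ri y_j$, and (\ref{gen}) gives the linear system
$\dot y_j=\sum_iW_{ij}(y_i-y_j)+(g-m_j)y_j$, with $y_1=0$. The $y_j$ remain positive
and $O(H)$ for a unit time. Meanwhile $\dot r_1=\beta r_1^2+O(r_1)$, so $r_1$ passes
every higher level within a time $2/(\beta H)$.

Write $(s,\theta)$ for the coordinates of site $1$, $Y=s\sin\theta$ and
$\gamma_0=2g/3\beta$. For every small $s_0$ we have obtained a stopping time, smaller
than $T'$ on an event $E'$ of positive probability, at which
\[
s_0/2\le s\le s_0,\quad Y^2\le\gamma_0s^3,\quad r_j\le r_1/3\ \ (j\ne1).
\]

Follow the process from there until $|\theta|=\pi/4$. As long as $r_j\le r_1/2$ for
$j\neq1$, the incoming term fits into the errors of (\ref{asym}), and
$\dot r_1\ge\beta r_1^2/\sqrt2-Cr_1$. By (\ref{comp}),
$\rmd r_j\le(\beta r_1^2/4+Cr_1)\rmd t$. Thus $r_j-r_1/2$ decreases and the
inequality persists. Consequently
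\[
\begin{split}
\rmd s&=-[\beta\cos\theta+O(s)]\rmd t,\\
\rmd Y&=O(s)\rmd t+\sqrt{2g}\,s\cos\theta\,\rmd B .
\end{split}
\]
The speed $-\dot s$ lies between $\beta/2$ and $2\beta$. There is no explosion, so for
small $s_0$ the angle reaches $\pm\pi/4$ before $T$. Let $S>0$ be the value of $s$ at
that moment. We claim that
\be
\limsup_{\delta\to0}\,\delta^{-1}\Prob(S\le\delta\,|\,E')>0. \label{flux}
\ee

To see this, put $w=\epsilon^2+\gamma_0s^3$, $z=Y/\sqrt w$ and $G=w^{-1/2}e^{-z^2/2}$.
Since $\partial_wG=\frac12\partial_Y^2G$, the drift of $G$ is
\[
O(s)\,\partial_YG+gs^2[\cos^2\theta-\cos\theta+O(s)]\,\partial_Y^2G .
\]
Now $|\cos^2\theta-\cos\theta|\le\sin^2\theta=z^2w/s^2$. So the modulus of the drift is
at most $CG(|z|s^{-1/2}+1+z^4)$, uniformly in $\epsilon$.

Stop when $|z|=s^{-1/8}$ or $|\theta|=\pi/4$. Until then the drift is at least
$-Cs^{-5/8}G$, and $\int s^{-5/8}\rmd t\le Cs_0^{3/8}$. For small $s_0$ the mean final
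value of the bounded process $G$ is therefore at least half its initial value. The
latter is at least $(2e\gamma_0s_0^3)^{-1/2}\ge4$ once $\epsilon^2\le\gamma_0s_0^3$.

If we stop at $|z|=s^{-1/8}$, then
$G\le(\gamma_0s^3)^{-1/2}\exp(-\frac12s^{-1/4})\le1$. Otherwise
$G=w^{-1/2}e^{-S^2/4w}$. This is at most $1$ if $\epsilon^2\le\gamma_0S^3$, and at most
$\epsilon^{-1}e^{-S^2/8\epsilon^2}$ if not. Hence
$\langle e^{-S^2/8\epsilon^2}|E'\rangle\ge\epsilon$ for all small $\epsilon$. But this mean
equals $\int_0^\infty\Prob(S\le\epsilon u|E')\,\frac u4e^{-u^2/8}\rmd u$, which would be
$o(\epsilon)$ if (\ref{flux}) failed. The claim follows.

Next apply It\^o's formula to $\sum_i\chi_i\re\phi_i$. The drift $-\beta\phi_i^2$ acting
on the cutoff gives
\[
J_\Lambda=\frac\beta\Lambda\sum_i\int_0^T\Big\langle
\big|\chi'(|\phi_i|/\Lambda)\big|\,|\phi_i|\,(\re\phi_i)^2\Big\rangle\rmd t,
\]
whose integrand is non-negative. Hopping conserves $\sum_i\phi_i$, and all the other
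contributions to $D_\Lambda$ are bounded by
$C\int_0^T\langle\|\phi\|\,1_{\|\phi\|\ge\Lambda}\rangle\rmd t$. By (\ref{lyap}),
$D_\Lambda=J_\Lambda+o(1)$.

On $E'\cap\{S\le1/(3\Lambda)\}$, the modulus $|\phi_1|=1/s+O(1)$ crosses
$[\Lambda,2\Lambda]$ with $|\theta|\le\pi/4$. It spends a time at least $c/\Lambda$ where
$|\chi'|\ge c$. So $J_\Lambda\ge c\Lambda\Prob(S\le1/(3\Lambda)\,|\,E')$, and
(\ref{flux}) gives $\limsup D_\Lambda=\limsup J_\Lambda>0$. On the other hand,
$J_\Lambda\le C\int_0^T\langle\|\phi\|^21_{\|\phi\|\ge\Lambda}\rangle\rmd t$. This would tend
to zero if $\int_0^T\langle\|\phi\|^2\rangle\rmd t$ were finite, so (C) is proved.

Statement (D) follows from a volume argument. For $\nu=0$, after redefining the
signs of the $\rmd B_i$, the Stratonovich form of the equation is
$\rmd\phi_i=(b_i+g\phi_i)\rmd t+\ri\sqrt{2g}\,\phi_i\circ\rmd B_i$.

In the variables $\ln\phi_i$, the hopping terms depend only on differences. The Lie
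bracket of the drift with $\sum_j\partial_{\theta_j}$ removes them. One and two further
brackets with $\partial_{\theta_i}$ give $\beta\phi_i$ and $\ri\beta\phi_i$, up to sign, in
component $i$ alone. These span the tangent space at $\rho$. By H\"ormander's theorem
\cite{Nualart}, $\phi(t_0)$ has a smooth density for $0<t_0<T_*$. The theorem applies
because (A) lets us cut off the coefficients. By (A) the density also has compact
support, so it is bounded.

For fixed noise after $t_0$, the map $\phi(t_0)\mapsto\phi(T)$ is injective and
holomorphic on the open set where it is defined. By Liouville's formula its real
Jacobian ${\mathcal J}$ satisfies
\[
\ln{\mathcal J}=2\int_{t_0}^T\Big[N(g-\mu-\bar W)-2\beta\sum_i\re\phi_i\Big]\rmd t .
\]
A change of variables gives
$\langle{\mathcal J}\prod_i(1+|\phi_i(T)|^2)^{-2}\rangle\le C$, uniformly in $T$. Jensen's
inequality and (\ref{lyap}) then give $\langle\ln{\mathcal J}\rangle\le C$. Dividing by
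$T$ yields (\ref{dens}).

Finally, several of these arguments have relatives in mathematical physics.
Confinement has been used as a criterion of correctness for the complex Langevin
method \cite{AGS}, where a breakdown at finite time has also been reported
\cite{DN}. Inequality (\ref{kaplan}) is in the spirit of Kaplan's proof of blow-up
for semilinear heat equations \cite{Kaplan}. The absence of explosion, together with
a power-law tail, resembles the stabilization of planar polynomial flows by
additive noise \cite{HM}, and our Lyapunov function follows the same general
strategy. A limitation of a different kind is known for the density field: Dean's
equation has no solutions other than the particle ones \cite{KLR}.

In conclusion, the two actions related in \cite{ABBL} differ sharply as stochastic
equations. The jump equation for the density is exact at all times. The complex
equation for $\phi$ is exact up to the blow-up time of (\ref{R}), and no local choice
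of the noise extends the Poisson representation beyond it. This does not affect
the {\sc dp} operator formalism or its perturbation series, which make no use of a
complex process.

Our results have limits. Statement (B) does not cover gauges that correlate
different sites, and it does not exclude a gauge that reproduces a few low
moments. Statement (C) gives the sign of the spurious source but not its size, which
may be very small just after $T_*$ or at weak coupling. We have shown that the
density alone is wrong only at long times, for $\nu=0$, $g>\mu+\bar W$ and large $N$.
The same method can be tried on positive-$P$ equations in quantum optics
\cite{GGD,DD}, since (\ref{gauge}) relies only on the form (\ref{noise}) of the noise.

\end{document}
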